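\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\title[Polynomial approximation in graph C*-algebras]{Polynomial approximation in graph
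C*-algebras: the critical rate for embedding $\Oo_2 \otimes \Oo_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We measure the regularity of an element of a graph $C^*$-algebra by its distance $d_n$ from the
polynomials of degree $n$ in the generators. We construct a gauge-equivariant unital embedding of
$\Oo_2 \otimes \Oo_2$ in $\Oo_2$ under which the generators satisfy $d_n = O(1/n)$. We also prove
that this exponent is optimal: in a unital graph $C^*$-algebra, any two isometries with orthogonal
ranges and $\sum_n d_n < \infty$ have finite-dimensional relative commutant.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how well the maps that underlie the classification of purely infinite
$C^*$-algebras can be approximated by formulas. For graph $C^*$-algebras the question has a precise
meaning. Let $E$ be a countable directed graph with finitely many vertices. Number its edges
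$e_1, e_2, \dots$, and define the weight of a path to be the sum of the indices of its edges. Let
$\Pp_n(E)$ be the span of the elements $s_\mu s_\nu^*$ for which $\mu$ and $\nu$ have weight at most
$n$, and put
\[
d_n(a) = \dist(a, \Pp_n(E)), \qquad a \in C^*(E).
\]
For $\alpha > 0$ we write $C^\alpha(E)$ for the set of $a$ with $d_n(a) = O(n^{-\alpha})$, and we
call $a$ \emph{summable} if $\sum_n d_n(a) < \infty$. Each of these conditions defines a $*$-algebra
between the Leavitt path algebra $L_\CC(E)$ and $C^*(E)$. If $E$ is finite, we obtain the same
algebras by using lengths in place of weights. We always use lengths for the graph with one vertex
and two loops, whose algebras we denote by $L_2 \subseteq \Oo_2^\alpha \subseteq \Oo_2$.

The two ends of this scale sometimes carry the same information. Eilers, Ruiz and Sims \cite{ERS}
showed that an amplified graph can be reconstructed either from its graded Leavitt path algebra or
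from its $C^*$-algebra and gauge action. In general they do not. For primitive matrices, shift
equivalence suffices for gauge-equivariant stable isomorphism of the $C^*$-algebras \cite{BK},
whereas Bilich and Dor-On \cite{BD} have recently proved that graded Morita equivalence of the
Leavitt path algebras requires strong shift equivalence.

The basic example of an analytic map with no algebraic counterpart is Elliott's isomorphism
$\Oo_2 \otimes \Oo_2 \cong \Oo_2$ (see \cite{Ror}). It is the starting point for Kirchberg's
embedding and absorption theorems \cite{KP}, and so for the Kirchberg--Phillips classification. Its
proof is an approximate intertwining, which supplies neither a formula nor a rate of convergence.
Ara and Corti\~nas \cite{AC} showed that $L_2 \otimes L_2$ is not isomorphic to $L_2$, and Brownlowe
and S{\o}rensen \cite{BS2} showed that with integer coefficients there is not even a unital
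$*$-embedding. These results do not say what happens between $L_2$ and $\Oo_2$.

Our main theorem locates the exact exponent at which the embedding ceases to exist. In it,
$\Oo_2 \otimes \Oo_2$ carries the diagonal gauge action of $\TT$.

\begin{theoremintro}\label{thm-main}
For $\alpha > 0$, the following statements are equivalent:
\begin{enumerate}
\item\label{it:alpha} $\alpha \le 1$;
\item\label{it:equivariant} some gauge-equivariant unital embedding of $\Oo_2 \otimes \Oo_2$ in
    $\Oo_2$ carries $L_2 \otimes L_2$ into $\Oo_2^\alpha$;
\item\label{it:hom} for some countable graph $E$ with finitely many vertices, there is a unital
    $*$-homomorphism $L_2 \otimes L_2 \to C^\alpha(E)$; and
\item\label{it:commutant} for some countable graph $E$ with finitely many vertices, there are
    isometries $v_0, v_1 \in C^\alpha(E)$ with orthogonal ranges such that
    $C^*(v_0, v_1)' \cap C^*(E)$ is infinite dimensional.
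\end{enumerate}
\end{theoremintro}

We prove more than this in both directions. The relative commutant in~(\ref{it:commutant}) is finite
dimensional as soon as $v_0$ and $v_1$ are summable (Theorem~\ref{thm:commutant}). No compatibility
with the gauge action is assumed, and no regularity is required of the commuting elements. Among
gauge-equivariant embeddings, our rate $1/n$ is optimal up to a constant factor at every $n$
(Theorem~\ref{thm:embedding}).

One consequence is that tensorial absorption is never smooth. If $F$ is strongly connected and
$C^*(F)$ is unital and purely infinite, then no isomorphism $C^*(F) \otimes D \cong C^*(F)$ with $D$
infinite dimensional takes the generators of the first factor to summable elements
(Corollary~\ref{cor:prime}). This applies in particular when $D$ is $\Oo_\infty$ or the Jiang--Su
algebra. The complex analogue of the theorem of Brownlowe and S{\o}rensen is another special case.

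The closest earlier results concern the endomorphisms $S_i \mapsto uS_i$ of Cuntz algebras with $u$
in the UHF core. When $u$ belongs to one of the canonical matrix algebras, the endomorphism has
finite index, and hence finite-dimensional relative commutant (see \cite{CP}). At the other extreme,
Conti, R{\o}rdam and Szyma\'nski \cite{CRS} obtained an embedding of $\Oo_2 \otimes \Oo_2$ in
$\Oo_2$ that respects the UHF cores, without a rate. Rates of approximation by local operators are
also studied for automorphisms of spin chains \cite{RWW}.

We prove the obstruction in Section~\ref{sec:commutant}. A counting argument shows that summable
isometries must, on average, lengthen words at a positive speed. We then use the positive-commutator
method of scattering theory \cite{Kato, Mourre} to show that the unit ball of their commutant is
uniformly localised. In Section~\ref{sec:embedding} we construct the embedding. The ingredients come
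from the Rokhlin property of the shift \cite{BSKR}, Voiculescu's perturbation method \cite{Voi}, and
the homotopy arguments used to classify $\ZZ^2$-actions \cite{KM}. The new point is an iteration
that divides a commutator of size $n^{-2}$ by four, moves the generators by only $O(1/n)$, and adds
only $O(n)$ to their degree.

\section{Summable isometries have finite-dimensional relative commutant}\label{sec:commutant}

Our graphs have nonempty vertex sets, and our conventions for their algebras are those of
\cite{ERS}, so $s_e^* s_e = p_{r(e)}$. We write $S_0, S_1$ for the generators of $\Oo_2$ and $W$ for
the set of finite words in $\{0,1\}$. We put
\[
\Pp_n = \operatorname{span}\{S_\mu S_\nu^* : |\mu|, |\nu| \le n\}, \qquad
\Ff_n = \operatorname{span}\{S_\mu S_\nu^* : |\mu| = |\nu| = n\} \cong M_2^{\otimes n}.
\]
Since $\Pp_m \Pp_n \subseteq \Pp_{m+n}$, we have $d_{2n}(ab) = O(d_n(a) + d_n(b))$. The same holds
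for any graph, and this is why the classes defined in the introduction are algebras.

Let $\gamma$ be the gauge action, and let $a_j$ be the component of degree $j$ of $a \in \Oo_2$. The
fixed-point algebra $\Ff = \overline{\bigcup_n \Ff_n}$ has a unique tracial state $\tr$, and we put
$\varphi(a) = \tr(a_0)$. For $c \in \Ff$, and for $a$ homogeneous of degree $j$,
\begin{equation}\label{eq:KMS}
\sum_{|\mu| = n} \tr(S_\mu^* c S_\mu) = 2^n \tr(c)
\quad\text{and}\quad
\tr(a^* a) = 2^j \tr(a a^*).
\end{equation}

We first reduce to $\Oo_2$, by the construction used in \cite{BS1}.

\begin{lem}\label{lem:reduce}
Let $E$ be a countable graph with finitely many vertices. There is a unital embedding of $C^*(E)$ in
$\Oo_2$ that takes summable elements to summable elements.
\end{lem}

\begin{proof}
Let $u = S_{00} S_0^* + S_{01} S_{10}^* + S_1 S_{11}^*$. This is a unitary, and the projections
$u^k S_{10} S_{10}^* u^{-k}$ for $k \ge 0$ are mutually orthogonal. So every nonzero power of $u$
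has spectrum $\TT$.

Choose words $(w_v)_{v \in E^0}$ with $\sum_v S_{w_v} S_{w_v}^* = 1$. If $v$ emits exactly one edge
$e$, put $T_e = u$. If $v$ emits finitely many edges and at least two, choose isometries $T_e$ of
the form $S_\mu$ with $\sum_{e \in vE^1} T_e T_e^* = 1$. If $v$ emits infinitely many, put
$T_{e_i} = S_1^i S_0$ for $e_i \in vE^1$. Then
\[
p_v \mapsto S_{w_v} S_{w_v}^*, \qquad s_e \mapsto S_{w_{s(e)}} T_e S_{w_{r(e)}}^*
\]
defines a unital homomorphism. It maps $\Pp_n(E)$ into $\Pp_{Cn}$ for some $C$ and all $n \ge 1$, so
it preserves summability. By Szyma\'nski's theorem \cite{Szy}, a homomorphism of $C^*(E)$ is
injective if it kills no vertex projection and the image of every cycle without exits has $\TT$ in
its spectrum. Both conditions hold here.
\end{proof}

Let $\partial$ be the closed derivation with $\gamma_{e^{\ii\theta}} = e^{\ii\theta\partial}$, so
that $\partial a = \sum_j j a_j$ for $a \in L_2$. Bernstein's inequality gives
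$\|\partial a\| \le n \|a\|$ on $\Pp_n$. For summable $a$, fix $a^{[k]} \in \Pp_{2^k}$ with
$\|a - a^{[k]}\| = d_{2^k}(a)$. Since $d_n(a)$ is decreasing,
\[
\sum_k 2^k d_{2^k}(a) < \infty \quad\text{and}\quad n\, d_n(a) \to 0.
\]
It follows that $a$ is in the domain of $\partial$, and that $\partial a^{[k]} \to \partial a$.

Suppose that $\Oo_2$ acts unitally on a Hilbert space $\Hh$. Let $U\delta_x = \delta_{x+1}$ be the
shift on $\ell^2(\ZZ)$. We work in the representation $\pi$ on $\Hh \otimes \ell^2(\ZZ)$ given by
\[
\pi(S_i) = S_i \otimes U.
\]
The $(x,y)$ entry of $\pi(a)$ is $a_{x-y}$. Let $X$ be multiplication by $x \in \ZZ$, and let
$Q_m = 1_{[m,\infty)}(X)$. We say that an operator $Z$ is \emph{supported in} an interval $I$ if
$Z = 1_I(X) Z 1_I(X)$.

One can think of $x$ as a marker placed after the first $x$ letters of an infinite word. To make
this precise, identify $\ell^2(W) \otimes \Hh$ with the range of $Q_0$ by
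$\delta_\mu \otimes \zeta \mapsto S_\mu \zeta \otimes \delta_{|\mu|}$, and extend operators on this
subspace by zero. For $b \in \Ff$, the operator $\tilde{b} = 1 \otimes b$ acts on the letters beyond
the marker, and it commutes with $X$.

Suppose that $Z$ is an operator on $\ell^2(W) \otimes \Hh$ whose matrix entries $Z_{\mu\nu}$ lie in
$\Ff$. The averages of $\tilde{b} Z \tilde{b}^*$ over the unitary groups of the $\Ff_k$ converge
weakly to $\EE(Z) \otimes 1$, where $\EE(Z)_{\mu\nu} = \tr(Z_{\mu\nu})$. So $\EE$ is unital and
completely positive, and for $Z \ge 0$ we have
\begin{equation}\label{eq:average}
\|Z\| \le \sup_{b \in \Ff,\, \|b\| \le 1} \|[\tilde{b}, Z]\| + \Tr \EE(Z).
\end{equation}
The entries $S_\mu^* a_{|\mu| - |\nu|} S_\nu$ of $Q_0 \pi(a) Q_0$ lie in $\Ff$. Hence
$\tau(a) = \EE(Q_0 \pi(a) Q_0)$ defines a unital completely positive map from $\Oo_2$ to the bounded
operators on $\ell^2(W)$.

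\begin{lem}\label{lem:basic}
Let $n \ge 1$, let $a \in \Pp_n$ and let $c \in \Oo_2$.
\begin{enumerate}
\item\label{it:Fock} We have $\|(\pi(c) - \tau(c) \otimes 1) Q_n\| \le 2 d_n(c)$.
\item\label{it:support} For $b \in \Ff$, the operator $[\tilde{b}, \pi(a)]$ is supported in
    $[-2n, 2n]$.
\item\label{it:Lip} If $f$ is a bounded function with $|f(x) - f(y)| \le \theta$ whenever
    $|x - y| \le 2n$, then $\|[\pi(a), f(X)]\| \le 6\theta\|a\|$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|\nu| \ge |\beta|$, then $\pi(S_\alpha S_\beta^*)$ sends $\delta_\nu \otimes \zeta$ to
$\delta_{\alpha\nu'} \otimes \zeta$ when $\nu = \beta\nu'$, and to $0$ otherwise. So
$\pi(a) Q_n = (\tau(a) \otimes 1) Q_n$, which gives~(\ref{it:Fock}). It also shows that
$[\tilde{b}, \pi(a)] Q_n = 0$. Since $\pi(a)$ changes $X$ by at most $n$, we have
$[\tilde{b}, \pi(a)](1 - Q_{-n}) = 0$ as well, and (\ref{it:support}) follows.

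For~(\ref{it:Lip}), partition $\ZZ$ into consecutive intervals $I_k$ with $n$ points each. Then
$\pi(a)$ is the sum, over $\epsilon \in \{0, \pm 1\}$, of the orthogonal sums
$\bigoplus_k 1_{I_{k+\epsilon}}(X) \pi(a) 1_{I_k}(X)$. In the commutator with the $k$th summand, we
may subtract from $f$ its value at a point of $I_k$. This bounds that commutator by $2\theta\|a\|$.
\end{proof}

Until the end of Corollary~\ref{cor:local}, we fix summable isometries $v_0, v_1 \in \Oo_2$ with
orthogonal ranges. Subscripts on $v$ denote words rather than degrees, so
$v_\mu = v_{\mu_1} \cdots v_{\mu_t}$ for $\mu \in W$ of length $t$. The self-adjoint element
\[
h_T = 2^{-T} \sum_{|\mu| = T} v_\mu^* \, \partial v_\mu
\]
measures the average displacement of the marker after $T$ steps. Although the $v_i$ may have
components of negative degree, the marker cannot stand still or drift to the left. If it did, there
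would be no room in front of it to record the word $\mu$.

\begin{prp}\label{prp:drift}
There exists $T \ge 1$ such that $h_T \ge 1$.
\end{prp}

\begin{proof}
Put $\Lambda(a) = \sum_i v_i a v_i^*$ and $\Phi(a) = \frac12 \sum_i v_i^* a v_i$. Then $\Lambda$ is
a homomorphism, $\Phi$ is unital and positive, and $\Phi(b\Lambda(a)) = \Phi(b) a$. Let
$K_1 = \sum_i (\partial v_i) v_i^*$ and $K_T = \sum_{j=0}^{T-1} \Lambda^j(K_1)$. The Leibniz rule
gives $\partial v_\mu = K_T v_\mu$ for $|\mu| = T$. Therefore
\[
h_T = \Phi^T(K_T) = \sum_{j=1}^{T} \Phi^j(K_1) = \sum_{j=0}^{T-1} \Phi^j(h_1).
\]
Let $\omega$ be a $\Phi$-invariant state at which $\beta = \omega(h_1)$ is minimal. If $\omega_T$
is a state with $\omega_T(h_T) = \min \operatorname{sp}(h_T)$, then every cluster point of the states
$T^{-1} \sum_{j < T} \omega_T \circ \Phi^j$ is invariant. Hence
\begin{equation}\label{eq:minimal}
h_T / T \ge \beta - o(1).
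\end{equation}
So it suffices to prove that $\beta > 0$. Suppose instead that $\beta \le 0$.

Take $\Hh$ to be the GNS space of $\omega$, with cyclic vector $\Omega$. The elements
$h_T/T - \beta$ are uniformly bounded and are annihilated by $\omega$, so \eqref{eq:minimal} gives
$T^{-1} h_T \Omega \to \beta\Omega$. The map $a\Omega \mapsto \Lambda(a)\Omega$ is an isometry with
adjoint $a\Omega \mapsto \Phi(a)\Omega$. By the mean ergodic theorem, the Ces\`aro means of these two
operators have the same strong limit. Thus $T^{-1} K_T \Omega \to \beta\Omega$ too. Fix a smooth
function $g$ supported in $[0,1]$ with $\|g\|_2 = 1$, and then fix $T$ such that
\begin{equation}\label{eq:choose T}
\|g'\|_2 \, \|(K_T - \beta T)\Omega\| \le T/16.
\end{equation}

Let $R$ tend to infinity through the multiples of $T$. For $y \in \RR$, define
$g_y \in \ell^2(\ZZ)$ by $g_y(x) = R^{-1/2} g((x-y)/R)$, and let $\dot{g}_y$ be its derivative with
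respect to $y$. Then $\|g_y\| \to 1$ and $R\|\dot{g}_y\| \to \|g'\|_2$, uniformly in $y$. We claim
that for fixed summable $a$ and fixed $c \in \RR$,
\begin{equation}\label{eq:packet}
\pi(a)(\zeta \otimes g_y) - a\zeta \otimes g_{y+c}
  = (\partial a - ca)\zeta \otimes \dot{g}_y + o(1/R),
\end{equation}
uniformly in $y$ and in unit vectors $\zeta$. For $a \in L_2$ this is Taylor's formula, because
$\pi(a)(\zeta \otimes g_y) = \sum_j a_j\zeta \otimes g_{y+j}$. In general, the Fourier transform
turns $\pi(a)$ into multiplication by $z \mapsto \gamma_z(a)$, and
$\|\gamma_z(a) - a\| \le 2|z - 1|\,\|\partial a\|$. So
\[
\|\pi(a)(\zeta \otimes g_y) - a\zeta \otimes g_y\| \le 2\|\partial a\|\,\|g_{y+1} - g_y\|.
\]
The error in~\eqref{eq:packet} is therefore at most $C(\|a\| + \|\partial a\|)/R$, with $C$
depending only on $g$ and $c$. Applying this bound to $a -a^{[k]}$ proves the claim.

For $0 \le t \le 4R$, let $y_t = R - \beta(4R - t)$, so that $y_t \ge R$. For $|\nu| = t$, put
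$\xi_\nu = v_\nu\Omega \otimes g_{y_t}$. This vector lies in the range of $Q_R$. Let $|\mu| = T$ and
$t \le 4R - T$. Equation~\eqref{eq:packet}, Lemma~\ref{lem:basic}(\ref{it:Fock}) and the estimate
$d_R(v_\mu) = o(1/R)$ give
\[
\|(\tau(v_\mu) \otimes 1)\xi_\nu - \xi_{\mu\nu}\|
  \le R^{-1}\big(\|g'\|_2\,\|(K_T - \beta T) v_{\mu\nu}\Omega\| + o(1)\big).
\]
By invariance of $\omega$ and \eqref{eq:choose T}, the root mean square of the right-hand side over
$\mu$ and $\nu$ is at most $T/(16R) + o(1/R)$.

For a word $\nu$ of length $4R$, let $C_\nu$ be the product of the operators $\tau(v_\mu)$ over the
consecutive blocks $\mu$ of $\nu$ of length $T$. Each $\tau(v_\mu)$ is a contraction, so adding the
errors from the $4R/T$ steps gives
\[
\Big(2^{-4R} \sum_{|\nu| = 4R} \|(C_\nu \otimes 1)\xi_\emptyset - \xi_\nu\|^2\Big)^{1/2}
  \le \tfrac14 + o(1).
\]
Let $\Pi$ be the projection of $\ell^2(W)$ onto the words of length at most $2R$. Since
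$y_{4R} = R$, the vectors $\xi_\nu$ in this sum are fixed by $\Pi \otimes 1$. All the $\xi_\nu$ have
norm $1 + o(1)$, so $\sum_\nu \|\Pi C_\nu\|^2 \ge 2^{4R}/4$ for large $R$.

On the other hand, $\sum_{|\mu| = T} \tau(v_\mu)\tau(v_\mu)^* \le \tau(\sum_\mu v_\mu v_\mu^*) \le 1$.
So $\sum_\nu C_\nu C_\nu^* \le 1$, and
\[
\sum_\nu \|\Pi C_\nu\|^2 \le \sum_\nu \Tr(\Pi C_\nu C_\nu^* \Pi) \le \Tr \Pi < 2^{2R+1}.
\]
These two bounds contradict each other for large $R$.
\end{proof}

Fix $T$ as in Proposition~\ref{prp:drift}, and define a unital completely positive map on the
operators on $\Hh \otimes \ell^2(\ZZ)$ by
\[
\Psi(Z) = 2^{-T} \sum_{|\mu| = T} \pi(v_\mu)^* Z \pi(v_\mu).
\]
For $k \ge 0$, put $P_k = 1_{[-2^k, 2^k]}(X)$ and
$\rho_k = 4^{-k} + \max_{|\mu| = T} d_{2^k}(v_\mu)$. Then $\sum_k 2^k \rho_k < \infty$. The operator
\[
w = \sum_{k \ge 0} \rho_k P_{k+3}
\]
will bound the effect of one step on the letters beyond the marker. The next lemma shows that the
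total effect of all steps is small if the marker starts far to the right.

\begin{lem}\label{lem:Lyapunov}
There is a bounded decreasing function $F \colon \ZZ \to [0,\infty)$ with $F(x) \to 0$ as
$x \to +\infty$ such that $\sum_{t \ge 0} \Psi^t(w) \le F(X)$.
\end{lem}

\begin{proof}
Fix a smooth function $\chi \colon \RR \to [0,1]$ that is $1$ on $[-1,1]$ and is supported in
$[-2,2]$. Let $f(x) = \int_x^\infty \chi^2$, and write $f_l = f(2^{-l}X)$ and
$\chi_l = \chi(2^{-l}X)$. Put $B_l(a) = \pi(a)^*[\pi(a), f_l]$. Since the $v_\mu$ are isometries,
\[
f_l - \Psi(f_l) = 2^{-T} \sum_{|\mu| = T} B_l(v_\mu).
\]
The $(x,y)$ entry of $[\pi(a), f_l]$ is $a_{x-y}(f(2^{-l}y) - f(2^{-l}x))$. So for $a \in \Pp_n$,
the operator $B_l(a)$ is supported in $|x| \le 2^{l+1} + 2n$, and Taylor's formula gives
\begin{equation}\label{eq:leading}
\lim_{l \to \infty} \|2^l B_l(a) - \chi_l\, \pi(a^* \partial a)\, \chi_l\| = 0.
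\end{equation}
The difference $B_l(v_\mu^{[k+1]}) - B_l(v_\mu^{[k]})$ is supported in $|x| \le 2^{\max(k,l)+3}$. By
Lemma~\ref{lem:basic}(\ref{it:Lip}), its norm is at most $C\rho_k \min(1, 2^{k-l})$ for an absolute
constant $C$.

Let $\epsilon = 1/512$. Choose $k_0$ so large that $C\sum_{k \ge k_0} 2^k\rho_k \le \epsilon/2$ and
\[
2^{-T} \sum_{|\mu| = T} \operatorname{Re}\big((v_\mu^{[k_0]})^* \partial v_\mu^{[k_0]}\big) \ge \tfrac12.
\]
Expand $B_l(v_\mu)$ as a telescoping series starting from $B_l(v_\mu^{[k_0]})$, and take real parts.
Using~\eqref{eq:leading}, we find $l_0 \ge k_0$ such that, for all $l \ge l_0$,
\begin{equation}\label{eq:one scale}
f_l - \Psi(f_l) \ge 2^{-l}\big(\tfrac12 P_l - \epsilon P_{l+3}\big) - C\sum_{k \ge l} \rho_k P_{k+3}.
\end{equation}

We now add these inequalities with weights chosen to absorb the negative terms. The numbers
$\theta_l = \sum_k 2^{-|k-l|} 2^k \rho_k$ are summable and satisfy
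$2^l \rho_l \le \theta_l \le 2\theta_{l+1}$. Increase $l_0$ so that
$C\sum_{l \ge l_0} \theta_l \le \epsilon$, and put
\[
F_0 = \sum_{l \ge l_0} \theta_l f_l, \qquad w_0 = \sum_{l \ge l_0} \theta_l 2^{-l} P_l.
\]
Then
\[
\sum_{k \ge l_0} \rho_k P_{k+3} \le \sum_{l \ge l_0} \theta_l 2^{-l} P_{l+3} \le 64 w_0.
\]
So \eqref{eq:one scale} gives $F_0 - \Psi(F_0) \ge (\frac12 - 128\epsilon) w_0 = w_0/4$. As
$F_0 \ge 0$, it follows that $\sum_t \Psi^t(w_0) \le 4F_0$. Finally, $w$ is dominated by a multiple
of $w_0$, and $F_0$ is a bounded decreasing function of $X$ that vanishes at $+\infty$. So a
multiple of $F_0$ has the required properties.
\end{proof}

\begin{cor}\label{cor:local}
Let $\Nn = C^*(v_0, v_1)' \cap \Oo_2$. For each $\epsilon > 0$ there exists $m \ge 0$ such that
\[
\|[\tilde{b}, Q_m \pi(c) Q_m]\| \le \epsilon
\]
for all contractions $b \in \Ff$ and $c \in \Nn$.
\end{cor}

\begin{proof}
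The constants $C$ below do not depend on $b$, $c$ or $t$. Let $|\mu| = T$, and write
$v_\mu = v_\mu^{[0]} + \sum_k (v_\mu^{[k+1]} - v_\mu^{[k]})$. By
Lemma~\ref{lem:basic}(\ref{it:support}) and the Cauchy--Schwarz inequality,
\[
|\langle [\tilde{b}, \pi(v_\mu)]\eta, \xi\rangle|
  \le C\sum_k \rho_k \|P_{k+3}\eta\|\,\|P_{k+3}\xi\|
  \le C\|w^{1/2}\eta\|\,\|w^{1/2}\xi\|.
\]
Since $\Psi(\tilde{b}) - \tilde{b} = 2^{-T}\sum_\mu \pi(v_\mu)^*[\tilde{b}, \pi(v_\mu)]$, this gives
\[
|\langle (\Psi^{t+1}(\tilde{b}) - \Psi^t(\tilde{b}))\eta, \xi\rangle|
  \le C\langle \Psi^t(w)\eta, \eta\rangle^{1/2} \langle \Psi^{t+1}(w)\xi, \xi\rangle^{1/2}.
\]
Summing and applying Lemma~\ref{lem:Lyapunov}, we obtain, for every $t$,
\begin{equation}\label{eq:total}
|\langle (\Psi^t(\tilde{b}) - \tilde{b})\eta, \xi\rangle| \le C\|F(X)^{1/2}\eta\|\,\|F(X)^{1/2}\xi\|.
\end{equation}

Lemma~\ref{lem:Lyapunov} also shows that $\Psi^t(P_l) \to 0$ weakly for each $l$. Hence
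$\Psi^t(Z) \to 0$ weakly whenever $Z$ is a norm limit of operators supported in bounded intervals.
By Lemma~\ref{lem:basic}(\ref{it:support}), $[\tilde{b}, \pi(c)]$ is such a limit. As $c \in \Nn$, we
deduce that $[\Psi^t(\tilde{b}), \pi(c)] = \Psi^t([\tilde{b}, \pi(c)]) \to 0$ weakly. So
$[\tilde{b}, \pi(c)]$ is the weak limit of the operators $[\tilde{b} - \Psi^t(\tilde{b}), \pi(c)]$.
For unit vectors $\xi, \eta$ in the range of $Q_m$, inequality~\eqref{eq:total} now yields
\[
|\langle [\tilde{b}, \pi(c)]\eta, \xi\rangle| \le 2C\|F\|_\infty^{1/2} F(m)^{1/2},
\]
and the right-hand side tends to zero as $m \to \infty$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:commutant}
Let $E$ be a countable graph with finitely many vertices, and let $v_0, v_1 \in C^*(E)$ be summable
isometries with orthogonal ranges. Then $C^*(v_0, v_1)' \cap C^*(E)$ is finite dimensional.
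\end{thm}

\begin{proof}
By Lemma~\ref{lem:reduce} we may work in $\Oo_2$. Let $\epsilon = 1/200$, and take $\Nn$ and $m$ as
in Corollary~\ref{cor:local}. We claim that if $c \in \Nn$ is a positive contraction with
$\varphi(c) \le 2^{-m}\epsilon$, then
\begin{equation}\label{eq:small}
\|1_{\{x\}}(X)\pi(c)1_{\{x\}}(X)\| \le 2\epsilon
\quad\text{and}\quad
\|(1 - Q_x)\pi(c)Q_x\|^2 \le 4\epsilon
\end{equation}
for all $x \in \ZZ$. Since $1 \otimes U$ commutes with $\pi(c)$, it is enough to treat $x = m$.

The operator $Z = 1_{\{m\}}(X)\pi(c)1_{\{m\}}(X)$ has $\Tr\EE(Z) = 2^m\varphi(c)$ by~\eqref{eq:KMS}.
So the first inequality follows from \eqref{eq:average}. For the second, consider
\[
Z = Q_m\pi(c)(1 - Q_m)\pi(c)Q_m = Q_m\pi(c^2)Q_m - (Q_m\pi(c)Q_m)^2.
\]
Its matrix entries lie in $\Ff$, since they do so for $c \in L_2$ and depend continuously on $c$.
Corollary~\ref{cor:local} gives $\|[\tilde{b}, Z]\| \le 3\epsilon$ for contractions $b$. By
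\eqref{eq:KMS} and the norm-convergent Parseval identity for the gauge action,
\begin{align*}
\Tr\EE(Z) &= \sum_{x \ge m}\sum_{y < m} 2^x \tr\big((c_{y-x})^* c_{y-x}\big) \\
  &= \sum_{y < m} 2^y \sum_{x \ge m} \tr\big(c_{y-x} (c_{y-x})^*\big)
  \le 2^m \varphi(c^2) \le \epsilon.
\end{align*}
So \eqref{eq:average} gives $\|Z\| \le 4\epsilon$, which proves the claim.

Suppose now that $\Nn$ is infinite dimensional. Then it contains infinitely many mutually orthogonal
nonzero positive contractions. The numbers $\sup_j \varphi(a^{1/j})$, for $a$ in this family, have
sum at most $1$. So for one such $a$, the claim applies to every $c = a^{1/j}$. The operators
$\pi(a^{1/j})$ converge strongly to a nonzero projection $q$, and \eqref{eq:small} gives
\[
\|q1_{\{x\}}(X)\| \le \sqrt{2\epsilon} = \tfrac{1}{10}
\quad\text{and}\quad
\|[q, Q_x]\| \le 2\sqrt{\epsilon}
\qquad (x \in \ZZ).
\]
For a finite interval $I$, let $Y_I = 1_I(X) q 1_I(X)$ and $t_I = \|q1_I(X)\| = \|Y_I\|^{1/2}$. Then
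$\|Y_I - Y_I^2\| \le \|[q, 1_I(X)]\|^2 \le 16\epsilon$, and so $t_I^2 - t_I^4 \le 0.08$. Let $I$ grow
from $\emptyset$ to $\ZZ$ one point at a time. Then $t_I$ increases from $0$ to $1$ in steps of at
most $1/10$, so $t_I \in [0.6, 0.7]$ for some $I$. For this $I$ we have $t_I^2 - t_I^4 > 0.2$, a
contradiction.
\end{proof}

\begin{cor}\label{cor:prime}
Let $E$ and $F$ be countable graphs with finitely many vertices. Suppose that $F$ is strongly
connected, has an edge, and is not a single cycle. Let $D$ be a unital $C^*$-algebra, and let
$\psi \colon C^*(F) \otimes D \to C^*(E)$ be a unital embedding. If $\psi(s_e \otimes 1)$ is summable
for every $e \in F^1$, then $D$ is finite dimensional.
\end{cor}

\begin{proof}
Some vertex of $F$ has distinct first-return paths $\alpha$ and $\beta$. By extending the paths
$\alpha^k\beta$ for distinct values of $k$, we find paths $\nu(w,i)$ with range $w$, for $w \in F^0$
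and $i \in \{0,1\}$, none of which extends another. The elements $v_i = \sum_w s_{\nu(w,i)}$ are
isometries with orthogonal ranges. Apply Theorem~\ref{thm:commutant} to the $\psi(v_i \otimes 1)$.
\end{proof}

\section{A gauge-equivariant embedding attains the critical rate}\label{sec:embedding}

In this section we construct two commuting Cuntz families as limits of almost commuting ones. The
letter $C$ denotes an absolute constant, whose value may change from line to line.

By a \emph{Cuntz family of range $r$} we mean a pair $s_i = uS_i$, where $u$ is a unitary in
$\Ff_r$. The \emph{distance} between two such families is the distance between their unitaries. We
keep track of ranges with the following observation. If a product of degree zero is formed from
elements of $\Ff_r$ and at most $\ell$ factors $S_i$ or $S_i^*$, then it lies in $\Ff_{r+\ell}$. We
also use that $\tr(s_i c s_i^*) = \tr(c)/2$ for $c \in \Ff$. We write
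$\lambda(a) = \sum_i S_i a S_i^*$ and $\zeta_n = e^{2\pi\ii/n}$.

\begin{dfn}
An \emph{$n$-system of range $r$} consists of Cuntz families $s$ and $t$ of range $r$, a self-adjoint
element $\kappa \in \Ff_r$ with $\tr(\kappa) = 0$, and unitaries $z_1, z_2 \in \Ff_r$ with
$z_1^n = z_2^n = 1$. We require that $\kappa, z_1, z_2$ commute with one another, and that for all
$i, j$,
\begin{gather*}
s_i t_j = e^{\ii\kappa} t_j s_i, \\
z_1 s_i = \zeta_n s_i z_1, \qquad z_1 t_j = t_j z_1, \qquad
z_2 s_i = s_i z_2, \qquad z_2 t_j = \zeta_n t_j z_2.
\end{gather*}
The system is \emph{$M$-buffered} if $\kappa$ commutes with
$s_\alpha t_\beta (s_{\alpha'} t_{\beta'})^*$ whenever $|\alpha| = |\alpha'| \le M$ and
$|\beta| = |\beta'| \le M$. Two systems are \emph{within $\epsilon$} of each other if their
$s$-families are, and so are their $t$-families.
\end{dfn}

The unitaries $z_1$ and $z_2$ are clocks: they count applications of $s$ and of $t$ modulo $n$. The
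element $\kappa$ plays the role of the curvature of a connection on the torus $(\ZZ/n\ZZ)^2$. Each
step of our iteration doubles the period of the clocks and then spreads the curvature over the larger
torus.

\subsection{Buffers and clocks}

Fix an $n$-system of range $r$ and an integer $M \ge 1$. The isometries $T_{\mu,\nu} = s_\mu t_\nu$
with $|\mu| = |\nu| = M$ have range projections that sum to $1$. So there are commuting unital
homomorphisms $\Theta_1, \Theta_2 \colon \Ff_M \to \Oo_2$ and $\Theta_3 \colon \Oo_2 \to \Oo_2$ with
\[
\Theta_1(S_\mu S_{\mu'}^*)\,\Theta_2(S_\nu S_{\nu'}^*)\,\Theta_3(c) = T_{\mu,\nu}\, c\, T_{\mu',\nu'}^*.
\]
Define $\hat{s}_i$ and $\hat{t}_j$ by
\begin{equation}\label{eq:buffer}
\hat{s}_i T_{\mu k, \nu} = T_{i\mu, \nu}\, s_k, \qquad
\hat{t}_j T_{\mu, \nu l} = T_{\mu, j\nu}\, t_l,
\end{equation}
where $k$ and $l$ are single letters. Thus a new letter enters a buffer of length $M$, and only the
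letter that leaves the buffer is passed to the original system.

\begin{lem}\label{lem:buffer}
The data $(\hat{s}, \hat{t}, \Theta_3(\kappa), \Theta_3(z_1), \Theta_3(z_2))$ form an $M$-buffered
$n$-system of range $r + CM$ that is within $M\|\kappa\|$ of the original one. The range of
$\Theta_1$ commutes with $\hat{t}$, and the range of $\Theta_2$ commutes with $\hat{s}$. For
$a \in \Ff_{M-1}$,
\[
\hat{s}_i\Theta_1(a) = \Theta_1(\lambda(a))\hat{s}_i
\quad\text{and}\quad
\hat{t}_j\Theta_2(a) = \Theta_2(\lambda(a))\hat{t}_j.
\]
\end{lem}

\begin{proof}
The formula $\hat{s}_i = \sum T_{i\mu,\nu}\, s_k\, T_{\mu k,\nu}^*$ and its analogue for $\hat{t}_j$
show that these are Cuntz families of range $r + CM$. We have
\[
\hat{s}_i\hat{t}_j T_{\mu k, \nu l} = T_{i\mu, j\nu}\, s_k t_l
\quad\text{and}\quad
\hat{t}_j\hat{s}_i T_{\mu k, \nu l} = T_{i\mu, j\nu}\, t_l s_k,
\]
so $\hat{s}_i\hat{t}_j = \Theta_3(e^{\ii\kappa})\hat{t}_j\hat{s}_i$. The map $\Theta_3$ preserves
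$\tr$. The relations for the clocks, and those for $\Theta_1$ and $\Theta_2$, follow
from~\eqref{eq:buffer} by multiplying each side on the right by the $T_{\mu,\nu}$.

Iterating~\eqref{eq:buffer} gives
$\hat{s}_\alpha\hat{t}_\beta T_{\mu\mu', \nu\nu'} = T_{\alpha\mu, \beta\nu}\, s_{\mu'} t_{\nu'}$ for
$|\mu'| = |\alpha| \le M$ and $|\nu'| = |\beta| \le M$. Hence
\[
\hat{s}_\alpha\hat{t}_\beta(\hat{s}_{\alpha'}\hat{t}_{\beta'})^*
  = \Theta_1(S_\alpha S_{\alpha'}^*)\,\Theta_2(S_\beta S_{\beta'}^*).
\]
This commutes with $\Theta_3(\kappa)$, so the new system is $M$-buffered.

For the distance, move one letter past $M$ others, one at a time. This gives unitaries $K, K'$ within
$M\|\kappa\|$ of $1$ such that $s_k t_\nu = K t_\nu s_k$ and $s_\mu t_j = K' t_j s_\mu$ whenever
$|\mu| = |\nu| = M$. By~\eqref{eq:buffer} we then have
$s_i = \big(\sum_{|\mu| = M} s_\mu K s_\mu^*\big)\hat{s}_i$ and $\hat{t}_j = K' t_j$.
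\end{proof}

To double a clock we need a copy of $M_2$ that is almost invariant under the shift. As in
\cite{BSKR}, we find one using the canonical anticommutation relations.

\begin{lem}\label{lem:qubit}
For each $n \ge 1$ there are a unital copy $B$ of $M_2$ in $\Ff_{6n-1}$ and a unitary
$u \in \Ff_{6n}$ such that $\|u - 1\| \le 6/n$ and $u\lambda(b)u^* = b$ for all $b \in B$.
\end{lem}

\begin{proof}
Let $\sigma_x, \sigma_z$ be the Pauli matrices, and put
$c_j = \sigma_z^{\otimes(j-1)} \otimes \sigma_x \in \Ff_j$. For a finitely supported real sequence
$f$ indexed by $j \ge 1$, put $c(f) = \sum_j f(j) c_j$, and let $Uf$ be the right shift of $f$. Then
\[
c(f)c(f') + c(f')c(f) = 2\langle f, f'\rangle
\quad\text{and}\quad
\lambda(c(f)c(f')) = c(Uf)c(Uf').
\]
For $k = 1, 2, 3$, let $f_k$ be the unit vector obtained by normalising
$j \mapsto \max(n - |j - (2k-1)n|, 0)$. Both $f_k$ and $Uf_k$ are supported in $(2(k-1)n, 2kn]$, and
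$\|Uf_k - f_k\| \le 2/n$.

Let $g_k$ be the normalisation of $f_k + Uf_k$, and put $u_k = c(f_k)c(g_k)$. This unitary conjugates
$c(Uf_k)$ to $c(f_k)$, and it commutes with $c(f_l)$ and $c(Uf_l)$ for $l \ne k$. Moreover
$\|u_k - 1\| = \|g_k - f_k\| \le 2/n$. Take $u = u_1u_2u_3$, and let $B$ be generated by
$c(f_1)c(f_2)$ and $c(f_2)c(f_3)$. These are anticommuting unitaries with square $-1$, so
$B \cong M_2$.
\end{proof}

\begin{cor}\label{cor:double}
Given an $n$-system of range $r$ with $\|\kappa\| \le 2\pi/n^2$, there is a $2n$-buffered $2n$-system
of range $r + Cn$ that is within $C/n$ of it and also satisfies $\|\kappa\| \le 2\pi/n^2$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:buffer} with $M = 6n$, and take $B$ and $u$ from Lemma~\ref{lem:qubit}. Let
$(e_{kl})$ be matrix units for $B$, and put $D = e_{00} + \zeta_{2n}^{-1} e_{11}$. Define
$\kappa' = \Theta_3(\kappa)$ and
\begin{align*}
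s_i' &= \Theta_1(Du)\hat{s}_i, & z_1' &= \Theta_1(e_{10}) + \Theta_1(e_{01})\Theta_3(z_1), \\
t_j' &= \Theta_2(Du)\hat{t}_j, & z_2' &= \Theta_2(e_{10}) + \Theta_2(e_{01})\Theta_3(z_2).
\end{align*}
By Lemma~\ref{lem:buffer}, $s_i't_j' = e^{\ii\kappa'}t_j's_i'$, the unitary $z_1'$ commutes with
$t'$, and $z_2'$ commutes with $s'$. The elements $\kappa', z_1', z_2'$ commute, and
$(z_k')^2 = \Theta_3(z_k)$.

The family $\bar{s}_i = \Theta_1(u)\hat{s}_i$ commutes with $\Theta_1(B)$. Suppressing $\Theta_1$ and
$\Theta_3$ from the notation, we therefore have
\[
z_1's_i' = e_{10}\bar{s}_i + \zeta_{2n}\, e_{01}\bar{s}_i z_1
\quad\text{and}\quad
s_i'z_1' = \zeta_{2n}^{-1} e_{10}\bar{s}_i + e_{01}\bar{s}_i z_1.
\]
So $z_1's_i' = \zeta_{2n}s_i'z_1'$, and likewise $z_2't_j' = \zeta_{2n}t_j'z_2'$. We have obtained a
$2n$-system of range $r + Cn$ within $6n\|\kappa\| + (6 + \pi)/n$ of the original system. A second
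application of Lemma~\ref{lem:buffer}, with $M = 2n$, makes it $2n$-buffered.
\end{proof}

\subsection{Reducing the curvature}

We need to contract loops of unitaries with bounds that do not depend on the dimension.

\begin{lem}\label{lem:fill}
For each $L > 0$ there are integers $q, L'$ with the following property. Let $N \ge 1$, and let
$\ell \colon [0,1] \to U(N)$ be $L$-Lipschitz for the operator norm. Suppose that
$\ell(0) = \ell(1) = 1$ and that $\det \circ\, \ell$ has winding number zero. Then there is an
$L'$-Lipschitz map $G \colon [0,1]^2 \to U(2^qN)$ such that $G(1,y) = \ell(y) \otimes 1$, and $G = 1$
on the other three sides of the square.
\end{lem}

\begin{proof}
If not, then for each $j$ there is a loop $\ell_j$ in some $U(N_j)$ for which the conclusion fails
with $q = L' = j$. Together these define a Lipschitz loop $\ell$ in the unitary group of
$A = \prod_j M_{N_j}$. Bott periodicity gives a natural isomorphism
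$\pi_1(U_\infty(A)) \cong K_0(A)$. The map $K_0(A) \to \prod_j K_0(M_{N_j})$ is injective, because
projections in $M_k(A)$ with the same rank in each coordinate are equivalent. Hence
$\ell \oplus 1$ is null-homotopic relative to its endpoints in $U_{2^q}(A)$ for some $q$. The same is
then true of $\ell \otimes 1_{2^q}$, which is a product of conjugates of $\ell \oplus 1$ by
permutation matrices.

Let $G$ be such a homotopy, and let $G_0(x,y) = (1-x)1 + x\,\ell(y) \otimes 1$. Then $G - G_0$
vanishes on the boundary of the square. Replace $G - G_0$ by its piecewise bilinear interpolation on a
fine grid, add $G_0$, and take the unitary part in the polar decomposition. This gives a Lipschitz
homotopy with the same boundary values. Its $j$th coordinate, tensored with $1_{2^{j-q}}$,
contradicts the choice of $\ell_j$ when $j$ is large.
\end{proof}

\begin{prp}\label{prp:flatten}
Given an $m$-buffered $m$-system of range $r$ with $\|\kappa\| \le 8\pi/m^2$, there is an $m$-system
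of range $r + Cm$ that is within $C/m$ of it and satisfies $\|\kappa\| \le 2\pi/m^2$.
\end{prp}

\begin{proof}
For $a, b \in \ZZ/m\ZZ$, let $p_{a,b}$ be the joint spectral projection on which $z_1 = \zeta_m^a$
and $z_2 = \zeta_m^b$. Then $s_i p_{a,b} = p_{a+1,b}s_i$ and $t_j p_{a,b} = p_{a,b+1}t_j$. Put
$p = p_{0,0}$ and
\[
V_{\alpha,\beta} = s_\alpha t_\beta\, p.
\]
Throughout the proof we write $a = |\alpha|$ and $b = |\beta|$, and these lie between $0$ and $m$.
For fixed $a$ and $b$, the $V_{\alpha,\beta}$ are partial isometries with initial projection $p$ and
orthogonal range projections that sum to $p_{a,b}$.

We first express the system in terms of the $V_{\alpha,\beta}$. The system is buffered and $\kappa$
commutes with the clocks. So for $a, b < m$, the element
$\kappa_{a,b} = V_{i\alpha,j\beta}^*\,\kappa\, V_{i\alpha,j\beta}$ depends only on $a$ and $b$, and
\[
\kappa V_{i\alpha,j\beta} = V_{i\alpha,j\beta}\,\kappa_{a,b}.
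\]
The $\kappa_{a,b}$ are self-adjoint, have norm at most $8\pi/m^2$, and lie in the matrix algebra
$A = p\Ff_{r'}p$ for some $r' \le r + Cm$. We compute their exponentials in $A$. Since
$\tr(\kappa_{a,b}) = \tr(\kappa p_{a+1,b+1})$, we have
\begin{equation}\label{eq:flux}
\sum_{a,b < m} \tr(\kappa_{a,b}) = \tr(\kappa) = 0.
\end{equation}
Define unitaries in $A$ by $h_{0,b} = p$ and $h_{a+1,b} = e^{-\ii\kappa_{a,b}}h_{a,b}$. Then
$\|h_{a,b} - p\| \le 8\pi/m$. We have $s_iV_{\alpha,\beta} = V_{i\alpha,\beta}$, and induction on $a$
using $t_js_i = e^{-\ii\kappa}s_it_j$ gives
\[
t_jV_{\alpha,\beta} = V_{\alpha,j\beta}\,h_{a,b} \qquad (a \le m,\ b < m).
\]

Next we choose a small logarithm for the holonomy around the whole square. For $b < m$ and
$0 \le \theta \le 1$, put
\[
H\Big(\frac{b + \theta}{m}\Big)
  = e^{-\ii\theta\kappa_{m-1,b}} \cdots e^{-\ii\theta\kappa_{0,b}}\; h_{m,b-1} \cdots h_{m,0}.
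\]
This is an $8\pi$-Lipschitz path of unitaries in $A$ starting at $p$. By~\eqref{eq:flux}, the total
change in the argument of its determinant is zero. In particular $\det H(1) = 1$. So the arguments of
the eigenvalues of $H(1)$, taken in $[0, 2\pi)$, have sum $2\pi k$ for some integer $k$. Subtracting
$2\pi$ from $k$ of them gives a self-adjoint $Y \in A$ with
\[
H(1) = e^{\ii Y}, \qquad \tr(Y) = 0, \qquad \|Y\| \le 2\pi.
\]
The loop $y \mapsto H(y)e^{-\ii yY}$ satisfies the hypotheses of Lemma~\ref{lem:fill} with
$L = 10\pi$. Let $G$ be the resulting map into the unitary group of
$p\Ff_{r'+q}p = A \otimes M_{2^q}$, and write $G_{a,b} = G(a/m, b/m)$. Define
\begin{align*}
g_{a,b} &= G_{a+1,b}\,G_{a,b}^* && (a < m,\ b \le m), \\
h_{a,b}' &= G_{a,b+1}\,e^{\ii aY/m^2}\,G_{a,b}^* && (a \le m,\ b < m).
\end{align*}
These unitaries are within $C/m$ of $p$. The boundary values of $G$ give
\begin{equation}\label{eq:boundary}
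g_{a,0} = g_{a,m} = p, \qquad h_{0,b}' = p = h_{0,b}, \qquad h_{m,b}' = h_{m,b}.
\end{equation}

We now define the new families by
\begin{equation}\label{eq:new}
s_i'V_{\alpha,\beta} = V_{i\alpha,\beta}\,g_{a,b}, \qquad
t_j'V_{\alpha,\beta} = V_{\alpha,j\beta}\,h_{a,b}' \qquad (a, b < m).
\end{equation}
Equivalently, $s'$ and $t'$ are obtained from $s$ and $t$ by left multiplication by the unitaries
\[
\sum V_{i\alpha,\beta}\,g_{a,b}\,V_{i\alpha,\beta}^*
\quad\text{and}\quad
\sum V_{\alpha,j\beta}\,h_{a,b}'h_{a,b}^*\,V_{\alpha,j\beta}^*,
\]
where we sum over all letters and all words with $a, b < m$. These unitaries lie in $\Ff_{r+Cm}$, are
within $C/m$ of $1$, and commute with $z_1$ and $z_2$. So the relations for the clocks persist.

By~\eqref{eq:boundary}, $s_i'$ agrees with $s_i$ on $p_{a,0} = p_{a,m}$, and $t_j'$ agrees with $t_j$
on $p_{0,b} = p_{m,b}$. Using~\eqref{eq:boundary} again, we see that the first formula
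in~\eqref{eq:new} also holds for $b = m$, and the second also holds for $a = m$. So for all
$a, b < m$,
\begin{align*}
s_i't_j'V_{\alpha,\beta} &= V_{i\alpha,j\beta}\,G_{a+1,b+1}\,e^{\ii aY/m^2}\,G_{a,b}^*, \\
t_j's_i'V_{\alpha,\beta} &= V_{i\alpha,j\beta}\,G_{a+1,b+1}\,e^{\ii(a+1)Y/m^2}\,G_{a,b}^*.
\end{align*}
Therefore $s_i't_j' = e^{\ii\kappa'}t_j's_i'$, where
\[
\kappa' = -\frac{1}{m^2}\sum V_{i\alpha,j\beta}\,G_{a+1,b+1}\,Y\,G_{a+1,b+1}^*\,V_{i\alpha,j\beta}^*.
\]
This element lies in $\Ff_{r+Cm}$, commutes with the clocks, has trace zero, and has norm at most
$2\pi/m^2$.
\end{proof}

\begin{thm}\label{thm:embedding}
There is a gauge-equivariant unital embedding $\psi \colon \Oo_2 \otimes \Oo_2 \to \Oo_2$ such that
$d_n(\psi(a)) = O(1/n)$ for every $a \in L_2 \otimes L_2$. Conversely, every gauge-equivariant unital
embedding $\psi$ satisfies
\[
\max_{i = 0,1} d_n\big(\psi(S_i \otimes S_0^*)\big) \ge \frac{1}{6n+3} \qquad\text{for all } n \ge 0.
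\]
\end{thm}

\begin{proof}
The self-adjoint unitary $\sum_{i,j} S_iS_j(S_jS_i)^*$ has $-1$ as an eigenvalue of multiplicity two
in $\Ff_3$. So it equals $e^{\ii\kappa}$ for a self-adjoint $\kappa \in \Ff_3$ with $\tr(\kappa) = 0$
and $\|\kappa\| = \pi$. Together with $s = t = S$ and $z_1 = z_2 = 1$, this gives a $1$-system.

Apply Corollary~\ref{cor:double} and Proposition~\ref{prp:flatten} alternately. For
$n = 1, 2, 4, \dots$ we obtain $n$-systems with $\|\kappa\| \le 2\pi/n^2$, each within $C/n$ of the
next. Their ranges satisfy $r_{2n} \le r_n + Cn$, so $r_n = O(n)$. The unitaries defining the two
families converge in $\Ff$. The limits give Cuntz families $s$ and $t$ that are homogeneous of degree
one and lie within $O(1/n)$ of the $n$-system. Hence $d_n(s_i)$ and $d_n(t_j)$ are $O(1/n)$, and
$s_it_j = t_js_i$. Moreover,
\[
s_i^*t_j = \sum_k s_i^*t_js_ks_k^* = \sum_k s_i^*s_kt_js_k^* = t_js_i^*.
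\]
So $s$ and $t$ generate commuting copies of $\Oo_2$. Since $\Oo_2$ is nuclear and simple, they
determine the required embedding.

For the converse, put $a_i = \psi(S_i \otimes S_0^*) \in \Ff$, and let $b_i$ be its image under the
trace-preserving conditional expectation onto $\Ff_n$. The rows $[a_0\ a_1]$ and $[b_0\ b_1]$ are
contractions. Let $\delta$ be the norm of their difference. Averaging over the gauge action shows
that $\dist(a_i, \Ff_n) = d_n(a_i)$, so $\delta \le 2\sqrt{2}\max_i d_n(a_i)$.

Let $N = 2n + 1$, and consider the products $a_\mu$ and $b_\mu$ over words of length $N$. The rows
that they form differ by at most $N\delta$. Since $a_\mu = \psi(S_\mu \otimes S_0^{*N})$, we have
$\|\sum_\mu c_\mu a_\mu\| = \|c\|_2$ for all scalars $c_\mu$. If $N\delta < 1$, then the $2^N$
elements $b_\mu$ are linearly independent. This is impossible, as $\dim \Ff_n = 4^n < 2^N$. So
$\delta \ge 1/N$, which gives the stated bound.
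\end{proof}

It remains to assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Theorem~\ref{thm:embedding} shows that (\ref{it:alpha}) implies~(\ref{it:equivariant}), and
(\ref{it:equivariant}) implies~(\ref{it:hom}) by restriction. Given a homomorphism as
in~(\ref{it:hom}), let $v_i$ be the image of $S_i \otimes 1$. The relative commutant of
$C^*(v_0, v_1)$ contains the images of the $1 \otimes S_j$, and hence a copy of $\Oo_2$. This
gives~(\ref{it:commutant}). Finally, if $\alpha > 1$ then every element of $C^\alpha(E)$ is summable.
So Theorem~\ref{thm:commutant} shows that (\ref{it:commutant}) implies~(\ref{it:alpha}).
\end{proof}

\begin{rmk}
By Kirchberg's theorem \cite{KP}, every separable exact $C^*$-algebra embeds in $\Oo_2$. So the
relative commutant of a Cuntz family in $\Oo_2$ can contain all of these algebras when
$d_n = O(1/n)$. By Theorem~\ref{thm:commutant}, it is finite dimensional when
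$d_n = O(n^{-1}(\log n)^{-1-\epsilon})$ for some $\epsilon > 0$.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm:embedding} produces an embedding, and we do not know whether an isomorphism
$\Oo_2 \otimes \Oo_2 \cong \Oo_2$ can attain the same rate. Our obstruction uses the involution, so
it says nothing about algebra homomorphisms that do not preserve it.

We have also not located the corresponding threshold for isomorphisms between two graph algebras. Take
finite graphs with primitive adjacency matrices, and an isomorphism of their $C^*$-algebras such that
it and its inverse take generators to summable elements. Must the edge shifts be flow equivalent? If
the isomorphism is gauge equivariant, must they be conjugate, as they are in the algebraic setting of
\cite{BD}? Relative commutants cannot decide these questions, and we leave both open.
\end{rmk}

\end{document}
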